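\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,a4wide}

\newcommand{\R}{\mathbb R}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Y}{\mathbb Y}
\newcommand{\T}{\mathbb T}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\En}{\mathcal E}
\newcommand{\Ch}{\mathcal C}
\newcommand{\Tu}{\mathcal T}
\newcommand{\Bb}{\mathcal B}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defin}[theo]{Definition}

\title{Sharp energy decay for energy minimizing functions in the complement of separating sets close to a cone.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract.} Let $E$ be a closed separating set in the unit ball of $\R^N$, at distance at most $\eps$ from a cone whose complementary regions are Lipschitz. Under a John condition, we prove that an energy minimizing function in the complement of $E$ has at most a fraction $(r+C\eps)^\nu$ of its energy in $B(0,r)$, where $\nu$ is the optimal exponent for the cone itself. With no condition at all on the small scales of $E$, we obtain the bound $r^\nu+C\eps$ after cutting $E$ along spheres. This applies to Lemenant's $(\eps_0,\eps)$-minimal sets. It raises the decay exponent of the normalized energy from $\gamma<0.8$ in $\R^3$ to the full range $\gamma<1$ in every dimension, with an error of optimal order. The cutting has to be done differently: we show that the estimate stated by Lemenant, with one cut at an arbitrary radius, is false. We prove that $m$ cuts at arbitrary radii leave an additional error exponentially small in $m$, which is optimal, and that for given boundary values one cut is enough for most radii.

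\section*{Introduction}

Let $B_r$ be the open ball of radius $r$ centered at $0$ in $\R^N$, $N\geq2$, and let $B=B_1$. For $K$ relatively closed in $B$, let $L^{1,2}(B\setminus K)$ be the space of functions $u\in W^{1,2}_{loc}(B\setminus K)$ with $\nabla u\in L^2$. We put $\nabla u=0$ on $K$ and
$$\En(u,r):=\int_{B_r}|\nabla u|^2dx,\qquad \omega_2(0,r):=r^{1-N}\En(u,r).$$
Let $\mathcal G(K)$ be the closure in $L^2$ of the gradients of those functions of $L^{1,2}(B\setminus K)$ that vanish near $\partial B$. We call $u$ a \emph{minimizer} in $B\setminus K$ if $\nabla u\perp\mathcal G(K)$. It \emph{has the boundary values of} $f$ if $\nabla u-\nabla f\in\mathcal G(K)$. Such a minimizer exists by orthogonal projection, and its energy is the infimum of the energies of the functions equal to $f$ near $\partial B$.

When $K$ is a hyperplane through $0$, minimizers satisfy $\omega_2(0,r)\leq r\,\omega_2(0,1)$. The regularity theory of the Mumford-Shah functional calls for the inequality
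\begin{equation}\label{goal}
\omega_2(0,r)\leq r^\gamma\omega_2(0,1)
\end{equation}
when $K$ is only close to a hyperplane, or to one of the minimal cones $\Y$ and $\T$ of $\R^3$. Closeness is not sufficient, because thin tubes can conduct energy from $\partial B$ to the origin. Lemenant \cite{Lem10} obtained \eqref{goal} by compactness for Reifenberg-flat sets and for their analogues modelled on $\Y$ and $\T$. For the latter his proof gives $\gamma<0.8$. Compactness arguments of this kind also appear in \cite{LM11,LMS12} for Neumann problems in Reifenberg-flat domains, and in \cite{LL22} for the Griffith functional. They give no rate in terms of the distance to the cone. For the Dirichlet problem, where tubes do no harm, Lipschitz estimates above the scale of the roughness are proved in \cite{KP18,Zhu20}.

We shall work with the following cones. For $a>0$ we write $Z_a:=\{x;\ d(x,Z)\leq a\}$.

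\begin{defin}
Let $0<\kappa\leq1$. A $\kappa$-cone is a set $Z=\partial\Ch_1\cup\dots\cup\partial\Ch_n$, $n\geq2$, where the chambers $\Ch_k$ are disjoint nonempty open cones with vertex $0$ whose closures cover $\R^N$, and where, for some unit vectors $e_k$,
\begin{equation}\label{cone}
\overline{\Ch_k}+B(te_k,\kappa t)\subset\Ch_k\quad\text{for all }t>0.
\end{equation}
Define $\alpha>0$ by requiring that $\alpha(\alpha+N-2)$ be the smallest positive Neumann eigenvalue of the spherical domains $\Ch_k\cap\partial B$. The exponent of $Z$ is $\nu:=N-2+2\alpha$.
\end{defin}

Condition \eqref{cone} says that each chamber is the region above a Lipschitz graph. A hyperplane is a $1$-cone, and the cones $\Pp$, $\Y$, $\T$ are $\kappa$-cones with $\kappa^2=2/3$. The first positive Neumann eigenvalue of a convex subdomain of a hemisphere is at least $N-1$ (see \cite{Esc90}, and \cite{Maz08} for nonsmooth domains). Hence $\nu\geq N$ when the chambers are convex, as they are in these examples.

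From now on we fix a $\kappa$-cone $Z$ and a number $0<\lambda\leq\kappa$.

\begin{defin}
A relatively closed set $E\subset B$ is $\eps$-separating if $E\subset Z_\eps$ and no component of $B\setminus E$ meets two of the sets $\Ch_k\setminus Z_\eps$. A point $x\in B$ is accessible if there is a $1$-Lipschitz path $\xi:[0,1]\to\R^N$ such that
$$\xi(0)=x\quad\text{and}\quad d(\xi(s),E)>\lambda s\ \text{ for }0\leq s\leq1.$$
The set of accessible points is denoted by $G$.
\end{defin}

Our first result replaces Reifenberg flatness by this John condition.

\begin{theo}\label{john}
Let $E$ be $\eps$-separating, and suppose that every point of $B_{9/10}\setminus E$ is accessible. Then every minimizer $u$ in $B\setminus E$ satisfies
$$\En(u,r)\leq(r+C\eps)^\nu\,\En(u,1)\quad\text{for }0<r\leq\tfrac12,$$
where $C$ depends only on $N$, $\kappa$ and $\lambda$.
\end{theo}

The exponent $\nu$, the constant $1$ in front of $r$ and the order of the error are all optimal (Section \ref{easy}). The main theorem of \cite{Lem10} is about a larger class of sets, in which tubes are allowed. To describe it, put
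$$\beta_F(x,t):=\inf_{Z'}\ \frac1t\sup\{d(y,Z');\ y\in F\cap B(x,t)\},$$
where $Z'$ ranges over the translates of all $\kappa$-cones.

\begin{defin}\label{minimal}
An $\eps$-separating set $E$ is $(\eps_0,\eps)$-minimal if there are ``bad balls'' $\Bb_i=B(x_i,r_i)$, with $x_i\in E$ and $r_i\leq\eps$, such that $E^*:=E\setminus\bigcup_i\Bb_i$ satisfies
$$\beta_{E^*}(x,t)\leq\eps_0\ \text{ for }x\in E^*,\ t>0,\qquad \beta_E(x_i,t)\leq\eps_0\ \text{ for }t>r_i,$$
whenever the ball in question lies in $B$.
\end{defin}

This contains Definition 8 of \cite{Lem10}, where $N=3$, $\eps_0<10^{-5}$, only the cones $\Pp,\Y,\T$ are used, and the $2\Bb_i$ have bounded overlap. (All references to \cite{Lem10} are to its arXiv version.) We prove in Lemma \ref{bad} that, for $\eps_0\leq\kappa^2/250$, the inaccessible points lie in $E\cup\bigcup_i2\Bb_i$. So Theorem \ref{john} applies when there are no bad balls, in particular to separating Reifenberg-flat sets.

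Tubes can hide in the bad balls, and they must be cut. In \cite{Lem10} one takes $\rho\in[\frac12,\frac34]$ and a constant $C_1>1$. For each $\Bb_i$ that meets $\partial B_\rho$, the part of $E$ in $C_1\Bb_i$ is replaced by the sphere $\partial(C_1\Bb_i)$. Call the result $E^\rho$. Theorem 9 of \cite{Lem10} asserts that \eqref{goal} holds for all minimizers in $B\setminus E^\rho$, if $\gamma<0.8$, $r<\frac12$ and $\eps$ is small enough. In this form the assertion is not correct.

\begin{theo}\label{counter}
Let $N=3$, $0<\eps<\eps_0<10^{-5}$ and $0<r<\frac12$. The sets $E$ below satisfy all the conditions of \cite[Definition 8]{Lem10}, with $Z$ a plane and $0\in E$.

$i)$ For all $\rho\in[\frac12,\frac34]$, $C_1>1$ and $\eta>0$, there are a set $E$ and a minimizer $u$ in $B\setminus E^\rho$ with $\En(u,r)\geq(1-\eta)\En(u,1)>0$.

$ii)$ For all radii $\frac12\leq\rho_1<\dots<\rho_m\leq\frac45$, there are a set $E$ for which no ball $2\Bb_i$ meets any sphere $\partial B_{\rho_j}$, and a minimizer $u$ in $B\setminus E$, with $\En(u,r)\geq c^m\En(u,1)>0$. Here $c>0$ depends only on $\eps_0$.
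\end{theo}

The first example exploits the shape of the cut. In the second there is nothing to cut, so changing that shape cannot help. The energy concentrates at points of $Z\cap\partial B_{\rho_j}$, a possibility that the compactness argument of \cite{Lem10} does not exclude. One must therefore use several spheres, or choose the radius.

\begin{defin}
Let $E$ be $\eps$-separating and $\rho\in[\frac12,\frac45]$. A wall at radius $\rho$ is a closed set $W\subset Z_{\eps/\lambda}\cap\{||x|-\rho|\leq\eps/\lambda\}$ such that $\partial B_\rho\subset G\cup E\cup W$. The thin wall is $W_\rho:=\partial B_\rho\setminus G$.
\end{defin}

By Lemma \ref{access}, $W_\rho$ is a wall. We can now state the main result. It assumes nothing about $E$ below the scale $\eps$.

\begin{theo}\label{main}
Let $0<r_0<\frac12$. There are constants $C$ and $\theta<1$, depending only on $N,\kappa,\lambda$ and $r_0$, such that the following holds for every $\eps$-separating set $E$ and all radii $\frac12\leq\rho_1<\dots<\rho_m\leq\frac45$.

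$i)$ If $\rho_{j+1}-\rho_j\geq\sqrt\eps$ for all $j$, then every minimizer $u$ in $B\setminus(E\cup W_{\rho_1}\cup\dots\cup W_{\rho_m})$ satisfies
$$\En(u,r)\leq\big(r^\nu+C\eps+C\theta^m\big)\En(u,1)\quad\text{for }0<r\leq r_0.$$

$ii)$ Suppose that $\rho_{j+1}-\rho_j\geq\eps$ for all $j$. Let $f\in L^{1,2}(B\setminus E)$, let $W^j$ be any wall at radius $\rho_j$, and let $u_j$ be the minimizer in $B\setminus(E\cup W^j)$ with the boundary values of $f$. Then
$$\sum_{j=1}^m\ \sup_{0<r\leq r_0}\big(\En(u_j,r)-r^\nu\En(u_j,1)\big)_+\leq C\,\En(f,1).$$
\end{theo}

In $ii)$ one can take $m$ of order $1/\eps$, so the error is $O(\eps)$ on average. The terms $r^\nu$ and $\eps$ are optimal, and by Theorem \ref{counter} so is the exponential dependence on $m$. For the sets of \cite{Lem10} we get the following.

\begin{cor}\label{corol}
Suppose that $Z$ has convex chambers and that $\eps_0\leq\kappa^2/250$. Let $\gamma<1$, $0<r\leq r_0<\frac12$, $C_1\geq2$ and $\lambda=\min(\kappa^2/32,1/(C_1+2))$. Put $\eta:=r^{N-1+\gamma}-r^N$. There is $C=C(N,\kappa,r_0,C_1)$ such that, for every $(\eps_0,\eps)$-minimal set $E$ with $\eps\leq\min(\eta,1)/C$:

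$i)$ There is an integer $m\leq C\log(2+1/\eta)$ such that, for every $\rho\in[\frac12,\frac34]$, inequality \eqref{goal} holds for all minimizers in the complement of $E\cup\bigcup_{0\leq j<m}W_{\rho+j\sqrt\eps}$. Outside $E$, these walls are contained in the balls $2\Bb_i$.

$ii)$ Let $W^\rho$ be the closure of the union of the balls $C_1\Bb_i$ such that $2\Bb_i$ meets $\partial B_\rho$. Let $f\in L^{1,2}(B\setminus E)$, and let $u_\rho$ be the minimizer in $B\setminus(E\cup W^\rho)$ with the boundary values of $f$. Then
$$r^{1-N}\En(u_\rho,r)\leq r^\gamma\En(f,1)$$
for all $\rho\in[\frac12,\frac34]$ outside a set of measure at most $C\eps/\eta$.
\end{cor}

The value $\gamma=1$ is not admissible. Part $ii)$ differs from the statement in \cite{Lem10} in three ways: some radii are excluded, the cut is decided by $2\Bb_i$ instead of $\Bb_i$, and the right-hand side is the energy before cutting. It is designed for the situation of \cite{Lem11}, where the boundary values are those of a Mumford-Shah minimizer and $\rho$ is selected by averaging. We do not revisit that application here.

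The proof uses neither compactness nor a Whitney extension. In Section \ref{s1} we show that harmonic functions in a chamber have little energy on thin sets. Section \ref{s2} is about accessible points. In Section \ref{s3} we construct a competitor which removes the energy near $Z$ inside a wall. Far from the wall it is a regularized translate of the function, in the spirit of the translation method used for Lipschitz domains in \cite{SS02}. Near the wall it is a truncation, which relies on the classical bound by Riesz potentials along John curves (see \cite{Mar88}). The decay estimates are proved in Section \ref{s4}, and Section \ref{s5} contains the examples.

Unless otherwise stated, $C$ and $c$ denote positive constants that depend only on $N,\kappa,\lambda,r_0$.

\section{Energy estimates in a chamber}\label{s1}

Fix a chamber $\Ch$, and put $D_t:=\Ch\cap B_t$. In suitable coordinates $\Ch=\{y_N>\varphi(y')\}$, where $\varphi$ is $C$-Lipschitz and positively homogeneous. The maps
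$$y\mapsto(y',y_N+\varphi(y'))\quad\text{and}\quad y\mapsto(y',2\varphi(y')-y_N)$$
are homogeneous and bi-Lipschitz. They remain so when we normalize them along rays in order to preserve $|y|$. The first then shows that $D_t$ and $\Ch\cap\partial B$ are bi-Lipschitz images of a half ball and a hemisphere. The second is an involution that fixes $\partial\Ch$ and exchanges its two sides. We call \emph{folding map} the map $R:\R^N\to\overline\Ch$ which is equal to the identity on $\overline\Ch$ and to this involution elsewhere. It is Lipschitz and $|Ry|=|y|$.

A measurable set $A$ has \emph{thickness} $a$ if $|A\cap B(x,s)|\leq as^{N-1}$ for every ball. The set $Z_a$, a spherical shell of width $a$, and their images under $R$ have thickness $Ca$.

A function $h\in L^{1,2}(O\cap\Ch)$ is \emph{Neumann harmonic} in the open set $O\subset\R^N$ if $\int_\Ch\nabla h\cdot\nabla\phi=0$ for every Lipschitz $\phi$ with compact support in $O$.

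\begin{lem}\label{thin}
Let $A\subset\Ch$ have thickness $a$, and let $h$ be Neumann harmonic in $O=\{d(\cdot,A)<H\}$. Then
$$\int_A|\nabla h|^2\leq C\frac aH\int_{O\cap\Ch}|\nabla h|^2.$$
\end{lem}

{\bf Proof :} We use two known facts about a bounded Lipschitz domain $Q$ with connected boundary, in which the constants depend only on the Lipschitz character. First, the variational solution of the Neumann problem for the Laplacian with data in $L^2(\partial Q)$ satisfies $\|(\nabla h)^*\|_{L^2(\partial Q)}\leq C\|\partial_nh\|_{L^2(\partial Q)}$, where the star denotes the nontangential maximal function \cite{JK81,Ver84}. Second, by Carleson's embedding theorem, $\int_{A\cap Q}|F|^2\leq Ca\|F^*\|^2_{L^2(\partial Q)}$ for continuous $F$ when $A$ has thickness $a$.

By covering and scaling, it is enough to prove that for a large constant $M$,
$$\int_{A\cap B(x,1)}|\nabla h|^2\leq Ca\int_{\Ch\cap B(x,M)}|\nabla h|^2$$
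when $x\in\Ch$ and $h$ is Neumann harmonic in $B(x,M)$. If $B(x,2)\subset\Ch$, this follows from the interior gradient estimate. Otherwise set
$$Q_s:=\{y\in\Ch;\ |y'-x'|<s,\ y_N-\varphi(y')<s\}.$$
For suitable constants $M_1$ and $M$, and $M_1\leq s\leq2M_1$, these are uniformly Lipschitz domains with $\Ch\cap B(x,1)\subset Q_s\subset B(x,M/2)$. For almost every $s$, $h$ solves the Neumann problem in $Q_s$ with data $0$ on $\partial\Ch$ and $\partial_nh$ on $\Ch\cap\partial Q_s$. By the coarea formula we can choose $s$ so that $\int_{\Ch\cap\partial Q_s}|\nabla h|^2\leq C\int_{\Ch\cap B(x,M)}|\nabla h|^2$. The two facts then give the result.\qed

\medskip
Let $\Pi$ be the orthogonal projection of $L^2(\Ch;\R^N)$ onto the closure of the gradients of compactly supported Lipschitz functions on $\R^N$. Then $\Pi g$ is the gradient of a function which is Neumann harmonic in every open set where $g=0$.

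\begin{lem}\label{two}
If $A,A'\subset\Ch$ have thicknesses $a,a'$ and $d(A,A')\geq H$, then the operator $\1_A\Pi\1_{A'}$ has norm at most $C\sqrt{aa'}/H$.
\end{lem}

{\bf Proof :} Let $O$ be the $H/2$-neighborhood of $A$. Lemma \ref{thin}, applied to $A$ and then to $A'$, gives
$$\|\1_A\Pi\1_{A'}\|\leq C\sqrt{a/H}\,\|\1_O\Pi\1_{A'}\|=C\sqrt{a/H}\,\|\1_{A'}\Pi\1_O\|\leq C\sqrt{aa'}/H.\qed$$

\medskip
Let $(Y_i)_{i\geq1}$ be an orthogonal basis of the nonconstant Neumann eigenfunctions of $\Ch\cap\partial B$, with eigenvalues $\alpha_i(\alpha_i+N-2)$, $\alpha_i>0$. Put $h_i(x):=|x|^{\alpha_i}Y_i(x/|x|)$ and $\nu_i:=N-2+2\alpha_i\geq\nu$. We normalize so that
$$\int_{D_t}\nabla h_i\cdot\nabla h_j=\delta_{ij}\,t^{\nu_i}.$$
By separation of variables, if $v$ is Neumann harmonic in $B_t$, then $\nabla v$ is an orthogonal series in the $\nabla h_i$ on $D_t$. Applying Lemma \ref{thin} to $h_i$ with $A=D_t$, $H=1$ and $t\to0$, we see that $\nu_i\geq1$. By the min-max principle, the eigenvalues are comparable to those of a hemisphere. Hence $1\leq\nu\leq C$ and
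\begin{equation}\label{weyl}
\sum_i\nu_i\,q^{(\nu_i-1)/2}\leq C(N,\kappa,q)\quad\text{for }0<q<1.
\end{equation}

\begin{lem}\label{modes}
If $g\in L^2(\Ch;\R^N)$ vanishes outside a set $A$ of thickness $a$, then for all $t>0$,
$$\Big|\int_{D_t}\Pi g\cdot\nabla h_i\Big|\leq C\sqrt{a\nu_i}\ t^{(\nu_i-1)/2}\|g\|_2.$$
\end{lem}

{\bf Proof :} The integral is equal to $\int g\cdot\Pi(\1_{D_t}\nabla h_i)$. We have $\Pi(\1_{D_t}\nabla h_i)=\nabla\phi$ with
$$\phi(x)=\frac{\alpha_i}{\nu_i}\,h_i(x)\min\big(1,(t/|x|)^{\nu_i}\big).$$
Indeed, $\phi$ is Neumann harmonic on both sides of $\partial B_t$, its radial derivative drops by $\partial_rh_i$ across $\partial B_t$, and it decays fast enough to be cut off at infinity. In particular $\|\nabla\phi\|_2^2\leq t^{\nu_i}$.

Take $H=t/(2\nu_i)$. By homogeneity, the inner expression of $\phi$ has energy at most $2t^{\nu_i}$ on $D_{t+H}$, and the outer expression has energy at most $2t^{\nu_i}$ on $\Ch\setminus D_{t-H}$. Lemma \ref{thin}, applied to $A\cap D_t$ and to $A\setminus D_t$, gives $\int_A|\nabla\phi|^2\leq Ca\nu_it^{\nu_i-1}$.\qed

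\section{Some geometric lemmas}\label{s2}

\subsection{Accessible points}

\begin{lem}\label{access}
Let $E$ be $\eps$-separating.

$i)$ The set $G$ is open, is disjoint from $E$, and contains $B\setminus Z_\eps$.

$ii)$ If $\xi$ is a path as in the definition of accessibility, then $B\cap B(\xi(s),\lambda s/2)\subset G$ for $0<s\leq1$.

$iii)$ If $z\in Z$ and $|z|+2\eps/\kappa<1$, then $d(z,E)\leq2\eps/\kappa$.
\end{lem}

{\bf Proof :} A small translate of an admissible path is admissible, so $G$ is open. It misses $E$ because $d(\xi(0),E)>0$. If $x\in\Ch_k\setminus Z_\eps$, then \eqref{cone} gives $d(x+se_k,Z)\geq d(x,Z)+\kappa s$, so the path $x+se_k$ is admissible.

For $ii)$, start from a point of the ball, go straight to $\xi(s)$ at unit speed, wait there until time $s$, and then follow $\xi$. The first part takes a time less than $\lambda s/2$ and stays at distance more than $\lambda s/2$ from $E$. So this path is admissible.

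For $iii)$, note that $z$ lies in the closure of two chambers $\Ch_j$ and $\Ch_k$: if $z\in\partial\Ch_k$, the points $z-te_k$, $t>0$, are not in $\overline{\Ch_k}$. The points $z+2\eps e_j/\kappa$ and $z+2\eps e_k/\kappa$ lie in $\Ch_j\setminus Z_\eps$ and $\Ch_k\setminus Z_\eps$. Hence the segment between them meets $E$.\qed

\subsection{The bad balls contain the inaccessible points}

\begin{lem}\label{bad}
Let $E$ be $(\eps_0,\eps)$-minimal, with $\eps_0\leq\kappa^2/250$ and $\eps\leq10^{-4}\kappa^2$. If $\lambda\leq\kappa^2/32$, every point $x\in B_{9/10}\setminus(E\cup\bigcup_i2\Bb_i)$ is accessible.
\end{lem}

{\bf Proof :} Let $t_0=d(x,E)$. We claim that for each $t\geq t_0$, the set $E\cap B(x,4t)$ is within distance $\kappa^2t/16$ of a translate of a $\kappa$-cone. If $\kappa^2t/16\geq\eps$, take $Z$. Otherwise $B(x,20t)\subset B$, and there are two cases.

If $B(x,4t)$ meets some $\Bb_i$, then $2r_i\leq|x-x_i|<4t+r_i$. So $r_i<4t$ and $B(x,4t)\subset B(x_i,12t)$, and we use $\beta_E(x_i,12t)\leq\eps_0$. If it meets no $\Bb_i$, a point $y\in E$ nearest to $x$ lies in $E^*$, and $E\cap B(x,4t)\subset E^*\cap B(y,5t)$. We then use $\beta_{E^*}(y,5t)\leq\eps_0$. Since $13\eps_0<\kappa^2/16$, the claim follows.

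Put $t_p=2^pt_0$ and $y_0=x$. Suppose that $|y_p-x|\leq t_p$ and $d(y_p,E)\geq\kappa t_p/4$. The point $y_p$ lies in the closure of a chamber of the cone given by the claim for $t=t_p$. Let $e$ be the corresponding vector in \eqref{cone}. For $0\leq s\leq t_p$, the point $y_p+se$ is at distance at least $2t_p$ from the complement of $B(x,4t_p)$. Therefore
$$d(y_p+se,E)\geq\max\Big(\frac{\kappa t_p}4-s,\ \kappa s-\frac{\kappa^2t_p}{16}\Big)\geq\frac{\kappa^2t_p}{16}.$$
Taking $s=t_p$, we see that $y_{p+1}:=y_p+t_pe$ satisfies the induction hypothesis. The polygonal path from $y_0$ to $y_{p+1}$ has length less than $2t_p$. Parametrized by arc length, it shows that $x$ is accessible.\qed

\subsection{General assumptions}\label{setting}

In Sections \ref{s3} and \ref{s4}, $E$ is $\eps$-separating and $K$ is a relatively closed set with $E\subset K\subset Z_{\eps/\lambda}$. We may assume that $\eps$ is smaller than any given constant, since otherwise the decay estimates are trivial. Put
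$$b:=\frac{2\eps}{\kappa\lambda},\qquad S:=Z_b,\qquad\Ch_k':=be_k+\Ch_k.$$
Let $\Omega_k$ be the union of the components of $B\setminus E$ that meet $\Ch_k\setminus Z_\eps$. These sets are disjoint. By \eqref{cone}, $\Ch_k'$ is at distance at least $2\eps/\lambda$ from $Z$. If $x\in\Ch_k\setminus\Ch_k'$, the segment $[x-be_k,x]$ meets $Z$. Consequently
\begin{equation}\label{incl}
(\Ch_k\setminus S)\cap B\subset\Ch_k'\cap B\subset\Omega_k\setminus K,\qquad\Omega_k\setminus\Ch_k'\subset S.
\end{equation}
Let $R_k:\R^N\to\overline{\Ch_k'}$ be the folding map of the translated cone $\Ch_k'$. It preserves the distance to the vertex $be_k$, so $||R_kx|-|x||\leq2b$.

\section{A competitor inside a wall}\label{s3}

Let $L\geq20/(\kappa\lambda)$ be an integer to be chosen later. Put $l:=Lb$ and assume that $l\leq1/100$. Set
$$\Sigma_t:=\{||x|-t|<5l\},\qquad A_L:=\bigcup_kR_k(Z_{2l}).$$
Both sets have thickness $Cl$. Constants do not depend on $L$ until it has been fixed.

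\begin{lem}\label{compet}
Let $t\in[\frac12,\frac45]$, suppose that $K\cap G\cap\Sigma_t=\emptyset$, and put $K':=E\cup W_t\cup(K\setminus B_{t-5l})$. For every $f\in L^{1,2}(B\setminus K)$ there is $\tilde f\in L^{1,2}(B\setminus K')$, equal to $f$ outside $\overline{B_t}$, such that
\begin{equation}\label{key}
\En(\tilde f,1)\leq\En(f,1)-\int_{S\cap B_t}|\nabla f|^2+C\int_{\Sigma_t}|\nabla f|^2+\frac CL\int_{A_L\cap B_{t+l}}|\nabla f|^2.
\end{equation}
\end{lem}

{\bf Proof :} We first regularize $f$ from the side of each chamber. The function $U_k:=f\circ R_k$ belongs to $W^{1,2}(B_{9/10})$. For $x\in B_t$, let $V_k(x)$ be the mean value of $U_k$ on $x+Q_k$, where $Q_k:=B(le_k,\kappa l/2)$. If $x\in\Ch_k$, then $x+Q_k\subset\Ch_k\setminus S$, where $U_k=f$. By Jensen's inequality and Fubini's theorem,
\begin{equation}\label{bulk}
\int_{\Ch_k\cap B_{t-2l}}|\nabla V_k|^2\leq\int_{(\Ch_k\setminus S)\cap B_t}|\nabla f|^2.
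\end{equation}
Every translate of $-Q_k$ meets $S$ in a set of measure at most $Cbl^{N-1}\leq C|Q_k|/L$. The same argument therefore gives
\begin{equation}\label{slab}
\int_{S\cap B_{t-2l}}|\nabla V_k|^2\leq\frac CL\int_{Z_{2l}\cap B_t}|\nabla U_k|^2\leq\frac CL\int_{A_L\cap B_{t+l}}|\nabla f|^2.
\end{equation}

Next we compare $f$ and $V_k$ at accessible points. Put
$$F:=\Big(|\nabla f|+\sum_k|\nabla U_k|\Big)\1_{\{||x|-t|<4l\}},\quad\text{so that}\quad\|F\|_2^2\leq C\int_{\Sigma_t}|\nabla f|^2.$$
Let $x\in G$ with $t-l<|x|<t$, and let $\xi$ be an admissible path from $x$. By Lemma \ref{access}, the balls $B(\xi(s),\lambda s/2)$, $0<s\leq l$, lie in $G\cap\Sigma_t$, so they miss $K$. They also lie in the component of $B\setminus E$ containing $x$. The last one, say $B'$, is at distance at least $\lambda l/2>2b$ from $E$. By Lemma \ref{access} $iii)$ it misses $S$. Hence $x\in\Omega_k$ for some $k$, and $B'\subset\Ch_k'$.

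Let $m(s)$ be the mean value of $f$ on $B(\xi(s),\lambda s/2)$. This ball is contained in $B(x,2s)$, so
$$\int_0^l|m'(s)|\,ds\leq C\int_0^ls^{-N}\int_{B(x,2s)}F\,dy\,ds\leq C\int_{B(x,2l)}\frac{F(y)}{|x-y|^{N-1}}\,dy.$$
If $x$ is a Lebesgue point, $m(s)\to f(x)$ as $s\to0$. The numbers $m(l)$ and $V_k(x)$ are mean values of $U_k$ on two balls of radius comparable to $l$ inside $B(x,2l)$. By the Poincar\'e inequality they differ by at most $Cl^{1-N}\int_{B(x,2l)}F$.

Let $\mathcal J$ be the Bessel kernel of order one. It is positive, it satisfies $\mathcal J(y)\geq c|y|^{1-N}$ for $|y|\leq2$, and its Fourier transform is $(1+|\zeta|^2)^{-1/2}$ \cite[Chapter V]{Ste70}. Put $\psi:=C\,l^{1-N}\mathcal J(\cdot/l)*F$ with $C$ large. We have shown that
\begin{equation}\label{major}
|f-V_k|\leq\psi\quad\text{a.e. on }G\cap\Omega_k\cap\{t-l<|x|<t\},
\end{equation}
and Plancherel's theorem gives $\|\nabla\psi\|_2+l^{-1}\|\psi\|_2\leq C\|F\|_2$.

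Take a radial function $0\leq\chi\leq1$, equal to $0$ on $B_{t-2l}$ and to $1$ outside $B_{t-l}$, with $|\nabla\chi|\leq1/l$. In $B_t\setminus K'$ define
$$\tilde f:=V_k+\chi\max\big(-\psi,\min(\psi,f-V_k)\big)\quad\text{on }\Omega_k,$$
and $\tilde f:=0$ outside the $\Omega_k$. Outside $B_t$ put $\tilde f:=f$. A point of $\partial B_t\setminus K'$ belongs to the open set $G$, so by \eqref{major} we have $\tilde f=f$ almost everywhere near it. Thus $\tilde f\in W^{1,2}_{loc}(B\setminus K')$.

On $\Omega_k\cap B_t\setminus B_{t-2l}$ we have $|\nabla\tilde f|\leq2|\nabla V_k|+|\nabla f|+|\nabla\psi|+\psi/l$. So the energy of $\tilde f$ in $B_t\setminus B_{t-2l}$ is at most $C\|F\|_2^2$. Since $\Omega_k\subset\Ch_k\cup S$, its energy in $B_{t-2l}$ is bounded by the sum over $k$ of \eqref{bulk} and \eqref{slab}. This proves \eqref{key}.\qed

\section{Decay of energy in the complement of separating sets}\label{s4}

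\subsection{Reduction to the energy near the cone}

Let $u$ be a minimizer in $B\setminus K$ with $\En(u,1)\leq1$. Put
$$\Tu(s,t):=\int_{S\cap B\cap\{s<|x|<t\}}|\nabla u|^2,\qquad\Tu(t):=\Tu(0,t).$$
Fix $k$. We apply the results of Section \ref{s1} to the cone $\Ch_k'$, so that $\Pi$, $h_i$ and $D_t$ now refer to this cone and to its vertex $o=be_k$.

We fold the flux of $u$ into $\Ch_k'$. For $x\in\Omega_k\setminus\overline{\Ch_k'}$ put
$$g(R_kx):=\frac{DR_k(x)\nabla u(x)}{|\det DR_k(x)|},$$
and put $g=0$ at the other points of $\Ch_k'$. By \eqref{incl}, $g$ vanishes outside a set of thickness $C\eps$. For every measurable set $X$,
\begin{equation}\label{g}
\int_X|g|^2\leq C\int_{(\Omega_k\setminus\Ch_k')\cap R_k^{-1}(X)}|\nabla u|^2.
\end{equation}
If $\phi$ is Lipschitz with compact support in $B(o,1-b)$, then $\1_{\Omega_k}\,\phi\circ R_k$ is a test function for $u$. After a change of variables this gives $\int_{\Ch_k'}(\nabla u+g)\cdot\nabla\phi=0$. Therefore
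\begin{equation}\label{split}
\nabla u=\nabla v-\Pi g\quad\text{on }D_{1-b},
\end{equation}
where $v$ is Neumann harmonic in $B(o,1-b)$ and $\|\nabla v\|_{L^2(D_{1-b})}\leq C$.

\begin{lem}\label{onthin}
Let $A\subset\{s\leq|x|\leq t\}$ have thickness $a$, where $t\leq9/10$. For $H\geq2b$,
$$\int_A|\nabla u|^2\leq Ca+C\,\Tu(s-2H,t+2H)+C\frac{a\eps}{H^2}\sum_{p\geq1}2^{-3p/2}\,\Tu(s-2^{p+1}H,t+2^{p+1}H).$$
\end{lem}

{\bf Proof :} The part of $A$ in $S$ is accounted for by the second term, so we may assume that $A\subset\Ch_k'$ and use \eqref{split}. Lemma \ref{thin} gives $\int_A|\nabla v|^2\leq Ca$. Write $g=\sum_{p\geq0}g_p$, where $g_0$ is the part of $g$ on which $d(|x|,[s,t])<H$, and $g_p$ is the part on which this distance lies in $[2^{p-1}H,2^pH)$. By \eqref{g},
$$\|g_p\|_2^2\leq C\,\Tu(s-2^{p+1}H,t+2^{p+1}H).$$
We have $\|\Pi g_0\|_2\leq\|g_0\|_2$. For $p\geq1$, Lemma \ref{two} gives $\|\Pi g_p\|_{L^2(A)}\leq C2^{-p}H^{-1}\sqrt{a\eps}\,\|g_p\|_2$. Sum over $p$ and apply the Cauchy-Schwarz inequality.\qed

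\begin{lem}\label{reduce}
Let $0<r_0<r_1<1$. With $C$ depending also on $r_1$, every minimizer $u$ in $B\setminus K$ satisfies
$$\En(u,r)\leq(r^\nu+C\eps)\En(u,1)+C\,\Tu(r_1)\quad\text{for }0<r\leq r_0.$$
\end{lem}

{\bf Proof :} We may assume that $\En(u,1)=1$. Put $t=1-b$, $s=r+b$ and $q=s/t$, so that $q\leq1-c$. Let
$$I_k:=\|\nabla u\|_{L^2(D_t)},\qquad J_k:=\|\nabla u\|_{L^2(\Omega_k\setminus\Ch_k')}.$$
Then $\sum_k(I_k^2+J_k^2)\leq1$ and $\|g\|_2\leq CJ_k$. Write $\nabla v=\sum_ia_i\nabla h_i$ on $D_t$. By \eqref{split} and Lemma \ref{modes},
$$\big|a_it^{\nu_i/2}-c_i\big|\leq C\sqrt{\eps\nu_i}\,J_k,\qquad\text{where }c_i:=t^{-\nu_i/2}\int_{D_t}\nabla u\cdot\nabla h_i.$$
Bessel's inequality gives $\sum_ic_i^2\leq I_k^2$. Together with \eqref{weyl}, this yields
\begin{equation}\label{v}
\|\nabla v\|_{L^2(D_s)}=\Big(\sum_ia_i^2t^{\nu_i}q^{\nu_i}\Big)^{1/2}\leq q^{\nu/2}I_k+C\sqrt\eps J_k.
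\end{equation}

Now split $g=g'+g''$ with $g'=g\1_{B(o,r_1-b)}$. Then $\|g'\|_2^2\leq C\,\Tu(r_1)$ by \eqref{g}. The field $g''$ vanishes within a distance $c$ of $D_s$, so Lemma \ref{two} gives $\|\Pi g''\|_{L^2(D_s)}\leq C\sqrt\eps J_k$. Since $|a_i|\leq Ct^{-\nu_i/2}$, Lemma \ref{modes} and \eqref{weyl} give
$$\Big|\int_{D_s}\nabla v\cdot\Pi g'\Big|\leq C\sqrt\eps\,\|g'\|_2\sum_i\sqrt{\nu_i}\,q^{(\nu_i-1)/2}\leq C\sqrt\eps\,\|g'\|_2.$$
We expand the square of $\nabla u=(\nabla v-\Pi g'')-\Pi g'$ and use \eqref{v}:
\begin{align*}
\int_{D_s}|\nabla u|^2&\leq\big(q^{\nu/2}I_k+C\sqrt\eps J_k\big)^2+C\sqrt\eps\,\|g'\|_2+\|g'\|_2^2\\
&\leq(q^\nu+C\eps)(I_k^2+J_k^2)+C\eps+C\,\Tu(r_1).
\end{align*}
The second line uses the Cauchy-Schwarz inequality in $\R^2$. Finally, $B_r\setminus S$ is covered by the sets $D_s$ of the different chambers, and $q^\nu\leq r^\nu+C\eps$ because $1\leq\nu\leq C$. Summing over $k$ proves the lemma.\qed

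\subsection{Several walls}

{\bf Proof of Theorem \ref{main} $i)$ :} Let $K=E\cup\bigcup_jW_{\rho_j}$. Then $K\cap G=\emptyset$ and $K\subset Z_\eps$. Assume that $\En(u,1)=1$, and put $T_j:=\Tu(\rho_j)$. For $1<j<m$, apply Lemma \ref{compet} to $u$ with $t=\rho_j$. Since $K'\subset K$, the minimality of $u$ gives
$$T_j\leq C\int_{\Sigma_{\rho_j}}|\nabla u|^2+\frac CL\int_{A_L\cap B_{\rho_j+l}}|\nabla u|^2.$$
We estimate both integrals by Lemma \ref{onthin}, with $a=Cl$ and $H=\sqrt\eps/4$. For $\eps$ small, depending on $L$, we have $5l+2H\leq\sqrt\eps$. Moreover $a\eps/H^2\leq Cl$. Hence
$$T_{j-1}\leq T_j\leq C(T_{j+1}-T_{j-1})+\frac CLT_{j+1}+Cl.$$
Fix $L$ so that $C/L\leq\frac12$. Adding $CT_{j-1}$ to both sides (Widman's hole filling) gives $T_{j-1}\leq\theta_0T_{j+1}+C\eps$, with $\theta_0=(C+\frac12)/(C+1)$. By iteration,
\begin{equation}\label{hole}
\Tu(\rho_1)\leq C\theta^m+C\eps,\qquad\theta:=\sqrt{\theta_0}.
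\end{equation}
Lemma \ref{reduce} with $r_1=\frac12$ completes the proof.\qed

\medskip
{\bf Proof of Theorem \ref{john} :} All the thin walls are now contained in $E$. We use \eqref{hole} with all the radii $\frac35+j\sqrt\eps$, $j\geq0$, that do not exceed $\frac45$. This gives $\Tu(\frac35)\leq C\eps\En(u,1)$. By Lemma \ref{reduce} with $r_0=\frac12$ and $r_1=\frac35$,
$$\En(u,q)\leq q^\nu(1+C\eps)\En(u,1)\quad\text{for }\tfrac14\leq q\leq\tfrac12.$$
For $0<t\leq1$, the set $t^{-1}(E\cap B_t)$ satisfies the same hypotheses, with $\eps/t$ in place of $\eps$ and the same $\lambda$. So $\En(u,qt)\leq q^\nu(1+C\eps/t)\En(u,t)$. Writing $r=q2^{-p}$ with $\frac14<q\leq\frac12$, we obtain
$$\En(u,r)\leq r^\nu\prod_{j=0}^p(1+C2^j\eps)\,\En(u,1)\leq r^\nu e^{C\eps/r}\En(u,1).$$
This proves the theorem for $r\geq\eps$. For $r<\eps$, use $\En(u,r)\leq\En(u,\eps)$.\qed

\subsection{One wall at a well chosen radius}

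The idea is that the energy which $u_j$ spends near $Z$ inside its wall is saved when the wall is moved outwards. These savings form a telescoping sum.

\medskip
{\bf Proof of Theorem \ref{main} $ii)$ :} Assume that $\En(f,1)=1$. By adding radii, with their thin walls, we may suppose that the $\rho_j$ form a maximal $\eps$-separated subset of $[\frac12,\frac45]$. Then $\eps\leq\rho_{j+1}-\rho_j\leq2\eps$ and $m\leq1/\eps$. Let $F_j:=\En(u_j,1)\leq1$, and let $\Tu_j$ be the function $\Tu$ associated with $u_j$. For integers $n\geq L^2$ put
$$\Psi(n):=\sum_{j=1}^m\Tu_j(\rho_j+n\eps).$$
Note that $n\eps\geq10l$.

Let $j\leq m-2n$ and $n<i\leq2n$, and put $t=\rho_{j+i}$. Then $\rho_j+n\eps\leq t\leq\rho_j+4n\eps$ and $W^j\subset B_{t-5l}$. So Lemma \ref{compet} applies to $K=E\cup W^j$, and $K'=E\cup W_t\subset E\cup W^{j+i}$. We apply it to a sequence of functions which are equal to $f$ near $\partial B$ and whose gradients converge to $\nabla u_j$ in $L^2$. The resulting functions are competitors for $u_{j+i}$. In the limit,
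\begin{equation}\label{step}
\Tu_j(\rho_j+n\eps)\leq F_j-F_{j+i}+C\int_{\Sigma_{\rho_{j+i}}}|\nabla u_j|^2+\frac CL\int_{A_L\cap B_{\rho_{j+i}+l}}|\nabla u_j|^2.
\end{equation}

Let $t_j:=\min(\rho_j+5n\eps,9/10)$. As $i$ varies, the shells $\Sigma_{\rho_{j+i}}$ stay in $\{\rho_j\leq|x|\leq t_j\}$, and each point belongs to at most $CL$ of them. Lemma \ref{onthin} with $H=n\eps$ gives
$$\int_{\{\rho_j\leq|x|\leq t_j\}}|\nabla u_j|^2\leq Cn\eps+C\Theta_j,\qquad\int_{A_L\cap B_{t_j}}|\nabla u_j|^2\leq CL\eps+C\Theta_j,$$
where $\Theta_j:=\sum_{p\geq0}2^{-3p/2}\,\Tu_j(\rho_j+2^{p+3}n\eps)$. We average \eqref{step} over $i$ and use $L/n\leq1/L$:
$$\Tu_j(\rho_j+n\eps)\leq\frac1n\sum_{i=n+1}^{2n}(F_j-F_{j+i})+CL\eps+\frac CL\Theta_j.$$

Now sum over $j\leq m-2n$. For each $i$, the sum of the $F_j-F_{j+i}$ telescopes and is at most $i\leq2n$. The remaining indices $j$ contribute at most $2n$ to $\Psi(n)$. Thus, for all $n\geq L^2$,
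$$\Psi(n)\leq4n+CL+\frac CL\sum_{p\geq0}2^{-3p/2}\,\Psi(2^{p+3}n).$$
The number $\mu:=\sup_{n\geq L^2}\Psi(n)/n$ is finite, because $\Psi\leq m$. Since $\sum_p2^{-p/2}$ converges, we get $\mu\leq C+C\mu/L$. Fixing $L$ large, we conclude that $\mu\leq C$. In particular
$$\sum_j\Tu_j(\tfrac12)\leq\Psi(L^2)\leq C.$$
It remains to apply Lemma \ref{reduce} to each $u_j$, with $r_1=\frac12$, and to sum over $j$.\qed

\medskip
{\bf Proof of Corollary \ref{corol} :} We have $\nu\geq N$. For $i)$, choose $m$ with $C\theta^m\leq\eta/2$ and apply Theorem \ref{main} $i)$. The bound on $\eps$ ensures that $C\eps\leq\eta/2$ and $m\sqrt\eps\leq1/20$. Lemma \ref{bad} locates the walls.

For $ii)$, Lemma \ref{bad} and the choice of $\lambda$ show that $W^\rho$ is a wall. At a radius where the conclusion fails, we have $\En(u_\rho,r)-r^\nu\En(u_\rho,1)>\eta\En(f,1)$. By Theorem \ref{main} $ii)$, a maximal $\eps$-separated set of such radii has at most $C/\eta$ elements. So these radii are covered by $C/\eta$ intervals of length $2\eps$.\qed

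\section{Optimality and counterexamples}\label{s5}

\subsection{The exponent and the rate}\label{easy}

Take $E=Z$, and let $u$ be equal to a function $h_i$ with $\nu_i=\nu$ in one chamber and to $0$ in the others. Then $\En(u,r)=r^\nu\En(u,1)$.

Next let $Z=\{x_N=0\}$, $E=\{x_N=-\eps\}$ and $u=x_1\1_{\{x_N>-\eps\}}$. With $\Phi(t):=|B\cap\{x_N>-t\}|$, we have, for $2\eps\leq r\leq\frac12$,
$$\frac{\En(u,r)}{\En(u,1)}=r^N\frac{\Phi(\eps/r)}{\Phi(\eps)}\geq r^N\Big(1+c\frac\eps r\Big).$$
In both examples all the points outside $E$ are accessible, so the walls can be taken empty. Hence neither $r^\nu$ nor the order $\eps$ can be improved in Theorems \ref{john} and \ref{main}, and \eqref{goal} fails for $\gamma=1$.

\medskip
In the rest of the paper $N=3$, $x=(x_1,x')$ with $x'=(x_2,x_3)$, $P=\{x_3=0\}$, and $k:=\eps_0/100$. The axis is the line $x'=0$. All sets are intersected with $B$. The approximating cones in Definition \ref{minimal} will be horizontal planes through the center of the ball. The flatness at points of $E^*$ will hold for $E$ itself, and not only for $E^*$.

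\subsection{A tunnel under the wall}

{\bf Proof of Theorem \ref{counter} $i)$ :} Choose $R\leq\eps$ with $2R<1/C_1$, and put $h=kR$. Let $\sigma>0$ be very small compared with $h$ and $R/C_1$, and put $w=2\sigma^2/h$. Define
$$q_\pm:=(\rho,\pm p,h),\quad\text{where }p>0\text{ and }p^2+h^2=R^2+\sigma^2.$$
The graph $\Gamma:=\{x_3=\min(h,2k(|x_2|-R/4)_+)\}$ is $2k$-Lipschitz, contains $q_\pm$, and coincides with $P$ near the axis. For $0<a<w$, let $E$ be the union of $\Gamma$, of the interrupted pipe
$$\{x_3\geq0,\ |x'|=w,\ x_1\geq0,\ |x_1-\rho|\geq\sigma\},$$
and of the pierced lid $\{x_3\geq0,\ x_1=0,\ a\leq|x'|\leq w\}$.

The bad balls are $\Bb_\pm:=B(q_\pm,R/C_1)$ and a family of balls of radius $w/k$. The centers of the latter form a maximal $w/(2k)$-separated subset of $\{x'=0,\ 0\leq x_1<1,\ |x_1-\rho|\geq\sigma\}$. Their doubles have bounded overlap, and they miss $\partial B_\rho$ when $\sigma$ is small. The balls $\Bb_\pm$ meet $\partial B_\rho$, since $0<|q_\pm|-\rho\leq2R^2$.

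For $x\in\Gamma$ and $y\in E$ we have $|y_3-x_3|\leq2k|x-y|+w\1_{\{y\notin\Gamma\}}$. All bad balls have radius at least $w/k$, and $E\setminus\Gamma$ is at distance at least $w/(4k)$ from $E^*$. So the flatness conditions hold with constant $6k$. The set $E$ separates because it contains $\Gamma$.

The balls used to form $E^\rho$ are $B(q_\pm,R)$, and
$$\min_\pm|x-q_\pm|^2-R^2=(x_1-\rho)^2+\sigma^2+|x'|^2-2p|x_2|-2hx_3.$$
This is positive on the axis. On the missing piece of the pipe it is at most $2\sigma^2+w^2-2hw<0$, because $p\geq h>w$. So the two balls seal the gap in the pipe without blocking it. The region
$$T:=\{x_1>0,\ x_3>0,\ |x'|<w\}\setminus\big(\overline{B(q_+,R)}\cup\overline{B(q_-,R)}\big)$$
contains a thin half cylinder along the axis, going from the lid to $\partial B$. It communicates with the rest of $B\setminus E^\rho$ only through the hole in the lid.

Let $u_a$ be the minimizer with boundary values $1$ on the end of $T$ and $0$ elsewhere. We take $u_a=0$ in the components that do not meet $T$. Its energy $F_a$ is positive. Let $K_0$ be the set $E^\rho$ with the hole closed, and put $z_a:=(u_a-\1_T)/\sqrt{F_a}$. Then $\nabla z_a$ is a unit vector of $\mathcal G(K_0)$.

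If $\phi\in L^{1,2}(B\setminus K_0)$ vanishes near $\partial B$ and near $0$, then $\nabla z_a\perp\nabla\phi$ for small $a$. These gradients are dense in $\mathcal G(K_0)$, because a point has zero capacity. Hence $\nabla z_a\to0$ weakly as $a\to0$.

Let $s=\min(r,w)$. Each of the two quarter balls $B_s\cap\{x_3>0,\pm x_1>0\}$ lies in a fixed Lipschitz subdomain of $B\setminus K_0$ that reaches $\partial B$, where $z_a=0$. By the Poincar\'e inequality and Rellich's theorem, $z_a\to0$ in $L^2(B_s)$. Take a Lipschitz function $\chi$, equal to $0$ near $0$ and to $1$ outside $B_s$. Testing with $\chi^2z_a$ gives
$$\int\chi^2|\nabla z_a|^2\leq4\int|\nabla\chi|^2z_a^2\longrightarrow0.$$
Therefore $\En(u_a,r)/\En(u_a,1)\to1$.\qed

\subsection{Energy jumping over a gap}

{\bf Proof of Theorem \ref{counter} $ii)$ :} In this proof, constants depend only on $k$. Put $\rho_0=0$, $p_j=(\rho_j,0,0)$ and
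$$\delta(s):=\min\big(\eps,\min_{0\leq j\leq m}|s-\rho_j|\big).$$
For small $a>0$ let
$$E:=P\cup\{x_3\geq0,\ x_1>0,\ \delta(x_1)\geq a,\ |x'|=k\delta(x_1)\}.$$
This is a plane carrying pipes $T_0,\dots,T_m$. The pipe $T_j$ starts near $p_j$ and ends near $p_{j+1}$, except that $T_m$ ends on $\partial B$. The ends near the $p_j$ are conical and open.

Cover $\{0<s<1;\ \delta(s)\geq a\}$ by finitely many intervals $\{|s-s_i|<\delta(s_i)/20\}$, centered in this set and with overlap at most two. Take $\Bb_i:=B((s_i,0,0),\delta(s_i)/10)$. The doubles of these balls have bounded overlap and miss all the spheres $\partial B_{\rho_j}$. Every $y\in E$ satisfies $0\leq y_3\leq k\delta(y_1)$, and so $\beta_E(x_i,t)\leq11k$ for $t>r_i$. If $y\in E\setminus P$, then $y\in\frac34\Bb_i$ and $y_3\leq11kr_i$ for some $i$. Hence $E^*\subset P$, and $y_3\leq44k|x-y|$ for $x\in E^*$. So $E$ has the required properties.

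Let $u_a$ be the minimizer with boundary values $1$ on the end of $T_m$ and $0$ elsewhere. Then $0\leq u_a\leq1$. Comparison with $\1_{T_m}\min(1,(x_1-\rho_m-a)/a)$ gives
\begin{equation}\label{upper}
\En(u_a,1)\leq Ca.
\end{equation}
Along a sequence $a\to0$, $u_a$ therefore converges in $W^{1,2}$ to a constant $t_j$ on $T_j$, away from the open ends, with $t_m=1$. It converges to $0$ on $B\cap\{x_1<0<x_3\}$.

Let $M_j(s)$ and $M_j'(s)$ be the mean values of $u_a$ on $T_j\cap\partial B(p_j,s)$ and $T_j\cap\partial B(p_{j+1},s)$. Here $2a\leq s\leq s_0$, where $s_0$ is independent of $a$ and so small that we stay in the conical parts. The flux of $\nabla u_a$ is the same through all sections of $T_j$. Hence, for some numbers $A_j,A_j',I_j$,
$$M_j(s)=A_j-\frac{I_j}s,\qquad M_j'(s)=A_j'+\frac{I_j}s.$$
(For $j=m$ we only have the first formula.) Since $0\leq M_j\leq1$, we have $|I_j|\leq Ca$. Taking $s=s_0$, we see that $A_j$ and $A_j'$ tend to $t_j$.

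Extend $u_a$ from $\{x_3>0\}$ by even reflection, so that the axis consists of interior points. Near $p_j$, the domain dilated by $1/a$ does not depend on $a$. We apply Harnack's inequality through the open ends and up to the smooth Neumann boundary. It gives
$$u_a(p_j)\geq c\,M_j(4a),\qquad M_j'(2a)\geq c\,u_a(p_{j+1}).$$
From $M_j(2a)\geq0$ we deduce that $M_j(4a)\geq A_j/2$, and also that $A_j+A_j'=M_j(2a)+M_j'(2a)\geq M_j'(2a)$. Thus
$$\liminf u_a(p_j)\geq c\,t_j\quad(j\leq m),\qquad t_j\geq c\liminf u_a(p_{j+1})\quad(j<m).$$
Since $t_m=1$, we conclude, with one more use of Harnack's inequality, that $u_a\geq c^{2m+2}$ on $B_{a/2}\cap\{x_3>0\}$ for small $a$ in the sequence.

The quarter ball $Q=B_r\cap\{x_1<0<x_3\}$ does not meet $E$, and the mean value $\bar u_a$ of $u_a$ on $Q$ tends to $0$. By the Sobolev-Poincar\'e inequality,
$$\En(u_a,r)\geq c\,\|u_a-\bar u_a\|^2_{L^6(Q)}\geq c^{4m+5}a$$
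for small $a$, after decreasing $c$. Together with \eqref{upper}, this proves the theorem.\qed

\medskip
By Lemma \ref{bad}, when $\lambda\leq1/32$ the thin walls $W_{\rho_j}$ of this example are contained in $E$. So the term $\theta^m$ in Theorem \ref{main} $i)$ cannot be replaced by one that decays faster than exponentially.

\end{document}
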